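\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\tp}{\tilde{p}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\Rm}{\mathrm{Riem}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}

\begin{document}
\begin{center}
{\Large\bf Einstein Frame for $F(\mathrm{Riemann})$ Gravity and Canonical Relationship of Its Covariant Hamiltonians}
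\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when gravity with a Lagrangian depending on the full Riemann tensor can be written as General Relativity with minimally coupled tensor fields. For an invertible Hessian, in any dimension $n\geq3$, this is possible precisely when the isotropy algebra of the curvature contains neither $\so(1,3)$ nor a chiral $\su(2)$, and a generalization of $F'>0$ holds. In four dimensions the first condition excludes only curvatures whose invariants are those of constant curvature, and we give the Einstein frame metric in closed form for generic curvature. We construct the canonical transformation between the covariant Hamiltonians of the two frames, and prove that it can be of De Donder--Weyl type only if the Lagrangian does not contain the Weyl tensor. The Wald entropy is the Bekenstein--Hawking entropy of the Einstein frame metric.
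\end{abstract}

\section{Introduction and Summary}

A field theory can be put into Hamiltonian form without a choice of time. In the formalism of De Donder and Weyl \cite{DeDonder,Weyl} every derivative of a field has its own momentum. The extension due to Lepage and Dedecker \cite{Dedecker,HK} also assigns momenta to antisymmetrized products of derivatives. The covariant Hamiltonian of General Relativity was studied in \cite{Horava,Parattu}, and that of $F(R)$ gravity in \cite{KM1}.

$F(R)$ gravity has both a Jordan and an Einstein frame. Their $3+1$ Hamiltonians are canonically related \cite{DSY}; see \cite{GG,TL} for recent discussions of scalar-tensor theories. Kluso\v{n} and Matou\v{s} \cite{KM2} proved the corresponding statement for the covariant Hamiltonians of four-dimensional $F(R)$ gravity and found the generating function. The purpose of this paper is to extend their result to Lagrangians $F(\Rm)$ that depend on the whole Riemann tensor.

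The main difficulty is the existence of the Einstein frame. For functions of the Ricci tensor it is provided by a Legendre transformation \cite{MFF1,JK}. In general this transformation also produces a momentum that multiplies the Weyl tensor; see \cite{MFF2}, and \cite{DSSY} for the $3+1$ Hamiltonian. Kijowski's universality theorem \cite{Kijowski} treats this momentum and the old metric as matter fields, and builds the new metric from the momentum conjugate to the Ricci tensor. Here we insist on minimal coupling, as in $F(R)$ gravity: the matter Lagrangian must be a scalar density and must also contain only first derivatives. We shall see that no universal rewriting has both properties. Where both can be achieved, the new metric must in general depend on the Weyl momentum too. To our knowledge it has not been determined before when this is possible.

We first show that an Einstein frame exists if and only if one linear algebraic equation can be solved (Result 1). We then solve this equation globally in field space, using invariant theory and the classification of holonomy algebras. For an invertible Hessian we obtain necessary and sufficient conditions in every dimension (Result 2), and in four dimensions we find the explicit metric (\ref{h4}). Next we relate the covariant Hamiltonians of the two frames by a canonical transformation (Result 3), which contains that of \cite{KM2} as a special case. When the Weyl tensor is present, this transformation necessarily involves the Lepage--Dedecker momenta (Result 4). These results concern the form of the action. They do not imply that the matter fields have positive kinetic energy.

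Section \ref{second} treats the Einstein frame and section \ref{third} the canonical transformation. Section \ref{fourth} discusses the surface Lagrangian and horizon entropy. The appendix completes the global part of the existence proof.\footnote{Space-time is oriented, of dimension $n\geq3$ and signature $(-,+,\dots,+)$. We set $16\pi G_N=1$, $R^a{}_{bcd}=\partial_c\Gamma^a_{db}-\dots$ and $R_{bd}=R^a{}_{bad}$. All functions are smooth.}

\section{$F(\mathrm{Riemann})$ Gravity in Einstein Frame}\label{second}

\subsection{Jordan and Einstein Frame Lagrangians}

Let $\mR$ be the space of tensors with the algebraic symmetries of the Riemann tensor. For $X\in\mR$ we write $X_{bd}=X^a{}_{bad}$ and $P\cdot X=P^{abcd}X_{abcd}$, and we denote by $\mathbf X_{cd}$ the Lorentz generator with matrix $X^a{}_{bcd}$.

Let $\phi$ be a collection of tensor fields. Their components $\phi^\alpha$ in an orthonormal frame lie in a representation $V$ of $G=SO(1,n-1)$, and we restrict them to an invariant open set $U\subset V$. We call a tensor-valued function on $U$ \emph{covariant} if it is $G$-equivariant. Our starting point is
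\begin{equation}\label{LJ}
\mL^J=\sqrt{-g}\,\big[P(\phi)\cdot\Rm-W(\phi)\big] ,
\end{equation}
with covariant $P\in\mR$ and $W$.

Every theory $\sqrt{-g}F(\Rm)$ has such a Jordan form. If the Hessian $F''$ is invertible on $\mR$, we take
\begin{equation}\label{Bform}
\phi=B\in\mR ,\qquad P=F'(B) ,\qquad W=F'(B)\cdot B-F(B) ,
\end{equation}
and the equation for $B$ gives $B=\Rm$. For $F(R)$ or $F(R_{ab})$ one takes for $B$ a scalar or a symmetric tensor. With no assumption on $F''$ one can use $\phi=(A,B)\in\mR\oplus\mR$, $P=A$ and $W=A\cdot B-F(B)$.

We describe a new metric by a covariant symmetric tensor $h^{ab}(\phi)$:
\begin{equation}\label{defh}
\tf^{ab}\equiv\sqrt{-\tg}\,\tg^{ab}=\sqrt{-g}\,h^{ab} ,\qquad
\tg^{ab}=(\det h^c{}_d)^{-\frac1{n-2}}h^{ab} .
\end{equation}
We call $h$ \emph{admissible} if $h^a{}_b$ has no eigenvalue in $(-\infty,0]$. Then $(1-t)g^{ab}+th^{ab}$ is non-degenerate for $0\leq t\leq1$, so $\tg$ is Lorentzian. Moreover, the principal square root $b(\phi)$ of $\tg^{ac}g_{cb}$ maps $g$-orthonormal frames $e$ to $\tg$-orthonormal frames $\tilde e=e\,b(\phi)$. Let $\psi$ be the tensors whose components in $\tilde e$ equal those of $\phi$ in $e$. The change of variables
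\begin{equation}\label{point}
(g,\phi)\longmapsto(\tg,\psi)
\end{equation}
is covariant and globally invertible, since $e=\tilde e\,b(\psi)^{-1}$. The tensor
\begin{equation}
Q^c_{ab}=\Gamma^c_{ab}-\tG^c_{ab}
=\tfrac12g^{cd}\big(\tilde\nabla_ag_{bd}+\tilde\nabla_bg_{ad}-\tilde\nabla_dg_{ab}\big)
\end{equation}
is linear in $\tilde\nabla\psi$. Hence $\nabla\phi$ is linear in $\tilde\nabla\psi$, and in the same way $\tilde\nabla\psi$ is linear in $\nabla\phi$.

We say that an admissible $h$ defines an \emph{Einstein frame on $U$} if
\begin{equation}\label{LE}
\mL^J\simeq\mL^E=\sqrt{-\tg}\,\tilde R+\mL_m(\tg,\psi,\tilde\nabla\psi)
\end{equation}
for some scalar density $\mL_m$. Here $\simeq$ means equality of Euler--Lagrange expressions. Equivalently, $\mL_m=\sqrt{-g}\,\ell(\phi,\nabla\phi)$ with a scalar $\ell$, so the definition does not depend on our choice of $\psi$.

Two kinds of curvature coupling can be brought to this form. The relation between the Ricci tensors of two connections gives
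\begin{equation}\label{idRic}
\tf^{ab}R_{ab}=\sqrt{-\tg}\,\tilde R+\tf^{ab}\big(Q^c_{cd}Q^d_{ab}-Q^c_{bd}Q^d_{ac}\big)
+\partial_c\big(\tf^{ab}Q^c_{ab}-\tf^{ac}Q^b_{ab}\big) .
\end{equation}
Further, $[\nabla_c,\nabla_d]\phi=\mathbf R_{cd}\phi$. For any covariant $\theta^{cd}_\alpha(\phi)$ antisymmetric in $c,d$ this gives
\begin{equation}\label{idcom}
\theta^{cd}_\alpha(\mathbf R_{cd}\phi)^\alpha
=2\nabla_c\big(\theta^{cd}_\alpha\nabla_d\phi^\alpha\big)-2\nabla_c\theta^{cd}_\alpha\,\nabla_d\phi^\alpha .
\end{equation}
Suppose therefore that
\begin{equation}\label{crit}
P(\phi)\cdot X=h^{ab}(\phi)X_{ab}+\theta^{cd}_\alpha(\phi)(\mathbf X_{cd}\phi)^\alpha
\qquad\text{for all }X\in\mR,\ \phi\in U .
\end{equation}
Then (\ref{LE}) holds up to a divergence, with
\begin{equation}\label{Lm}
\mL_m=\tf^{ab}\big(Q^c_{cd}Q^d_{ab}-Q^c_{bd}Q^d_{ac}\big)
-\sqrt{-g}\,\big(2\nabla_c\theta^{cd}_\alpha\,\nabla_d\phi^\alpha+W\big) .
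\end{equation}
The case $\theta=0$ is the construction of \cite{MFF1,JK}. For $n=4$ and $h^{ab}=F'g^{ab}$ the first term is the usual $-\frac32\tf^{ab}\partial_a\ln F'\,\partial_b\ln F'$.

\subsection{Necessity of the Algebraic Condition}

We now show that every Einstein frame satisfies (\ref{crit}). Assume (\ref{LE}), and define $Z(\phi)\in\mR$ by $Z\cdot X=P\cdot X-h^{ab}X_{ab}$. By (\ref{idRic}) we have $\sqrt{-g}\,[Z\cdot\Rm+\ell_1(\phi,\nabla\phi)]\simeq0$ for some scalar $\ell_1$.

Replacing the argument $x$ of all field components by $\varepsilon x$ shows that also $\sqrt{-g}\,[\varepsilon^2Z\cdot\Rm+\ell_1(\phi,\varepsilon\nabla\phi)]\simeq0$. The Taylor coefficient of $\varepsilon^2$ gives
\begin{equation}\label{null}
\sqrt{-g}\,\big[Z\cdot\Rm+\tfrac12\omega^{cd}_{\alpha\beta}(\phi)\nabla_c\phi^\alpha\nabla_d\phi^\beta\big]\simeq0 ,
\qquad\omega^{cd}_{\alpha\beta}=\omega^{dc}_{\beta\alpha} ,
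\end{equation}
with covariant $\omega$. Varying $\phi$ at fixed frame we obtain the identity
\begin{equation}
\partial_\alpha Z\cdot\Rm
+\big(\tfrac12\partial_\alpha\omega^{cd}_{\beta\gamma}-\partial_\beta\omega^{cd}_{\alpha\gamma}\big)\nabla_c\phi^\beta\nabla_d\phi^\gamma
-\omega^{cd}_{\alpha\beta}\nabla_c\nabla_d\phi^\beta=0 .
\end{equation}
At a point, $\phi$, $\nabla_c\phi$, $\nabla_{(c}\nabla_{d)}\phi$ and $\Rm$ can be chosen independently. The last term then forces $\omega$ to be antisymmetric in $c,d$, and hence in $\alpha,\beta$. Thus $\omega$ is a two-form on $U$ with values in bivectors, which form the adjoint representation. The terms quadratic in $\nabla\phi$ now say that $d\omega=0$.

A covariant primitive of $\omega$ on all of $U$ follows from the Casimir argument used in Whitehead's lemma. For a Lorentz generator $\lambda$, let $\iota_\lambda$ be contraction with the vector field $\phi\mapsto\lambda\phi$. Covariance and Cartan's formula give $[\lambda,\omega]=d\iota_\lambda\omega$. Let $\lambda_i$ and $\lambda^i$ be bases dual with respect to the Killing form. Since $\sum_i[\lambda^i,[\lambda_i,\omega]]=\omega$, we get
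\begin{equation}
\omega=2\,d\theta ,\qquad\theta=\tfrac12\sum_i[\lambda^i,\iota_{\lambda_i}\omega] .
\end{equation}
The second term in (\ref{null}) therefore equals $2\nabla_c\theta^{cd}_\alpha\nabla_d\phi^\alpha$. Using (\ref{idcom}) we find $\sqrt{-g}\,Z_1\cdot\Rm\simeq0$, where
\begin{equation}
Z_1\cdot X=Z\cdot X-\theta^{cd}_\alpha(\mathbf X_{cd}\phi)^\alpha .
\end{equation}
Variation of $\phi$ shows that $Z_1$ is locally constant. Being covariant, it is then an invariant tensor, so $Z_1\cdot\Rm=kR$ with $k$ locally constant. Variation of the metric gives $k=0$, because $n\geq3$. In summary:

\result{1}{An admissible $h$ defines an Einstein frame on $U$ if and only if (\ref{crit}) holds for some covariant $\theta$. The matter Lagrangian can then be taken to be (\ref{Lm}).}

\subsection{Existence of the Einstein Frame}\label{exist}

Let $\fh$ be the isotropy algebra of a value $\phi_0$, that is, the set of Lorentz generators that annihilate it. At $\phi_0$ the tensor $\mathbf X_{cd}\phi_0$ vanishes exactly on
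\begin{equation}
\mR(\fh)=\{X\in\mR:\ \mathbf X_{cd}\in\fh\text{ for all }c,d\} .
\end{equation}
This is the space of curvature tensors with holonomy in $\fh$. Its Ricci-flat elements are invisible to both terms on the right of (\ref{crit}), so they are the possible obstruction.

Since $G$ is not compact, we need some real invariant theory. A vector $\phi_0\in V$ is \emph{minimal} if no Lorentz transformation lowers the sum of the squares of its components. The closure of every orbit contains a minimal vector \cite{RS}. We call $U$ \emph{saturated} if it contains the closure of each of its orbits. Any set defined by finitely many strict inequalities between polynomial invariants is saturated. We use two known theorems.

\begin{itemize}
\item[(S)] \cite[Section 3]{HSS} The stabilizer $H$ of a minimal vector is closed under matrix transposition. The vector has an invariant open neighbourhood equivariantly diffeomorphic to a bundle $G\times_HS$ over its orbit.

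\item[(B)] \cite{Berger,Alek}, see also \cite{CS,Galaev}. For a subalgebra $\fc\subset\so(m)$, the values of the tensors in $\mR(\fc)$ span an ideal $\bigoplus_i\fc_i$, and $\mR(\fc)=\bigoplus_i\mR(\fc_i)$. Each $\fc_i$ acts irreducibly on a subspace $E_i$ and trivially on $E_i^\perp$, and the $E_i$ are mutually orthogonal. Either $\mR(\fc_i)$ is spanned by one invariant tensor whose Ricci tensor is a non-zero multiple of the metric of $E_i$, or $\fc_i$ is one of
\[
\so(k),\ \mathfrak u(k),\ \su(k),\ \mathfrak{sp}(k),\ \mathfrak{sp}(k)\oplus\mathfrak{sp}(1)\quad(k\geq2),\qquad\mathfrak g_2,\ \mathfrak{spin}(7)
\]
in its standard holonomy representation.
\end{itemize}
By (S), tensor representations of $H$ and $\fh$ are completely reducible. Also, every $H$-invariant tensor $t$ extends to a covariant function near $\phi_0$, by $[\Lambda,s]\mapsto\Lambda t$.

Let $\phi_0\in U$ be minimal, with frame $e_0,\dots,e_{n-1}$. By (S), $\fh$ is the sum of its spatial rotations and its boosts. The boosts form a space $e_0\wedge E'$ with $E'\subset e_0^\perp$. They generate $\so(L)$, where $L=\mathbb Re_0\oplus E'$, and the rotations in $\fh$ preserve $E'$. Hence
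\begin{equation}\label{hsplit}
\fh=\so(L)\oplus\fc ,\qquad\fc\subset\so(L^\perp) .
\end{equation}
The first Bianchi identity removes all mixed components, so $\mR(\fh)=\mR(\so(L))\oplus\mR(\fc)$. Our first condition is the following.

\begin{itemize}
\item[(i)] $\fh$ contains neither the algebra $\so(1,3)$ of a Lorentzian four-plane, nor one of the two chiral factors $\su(2)\subset\so(4)$ of a spacelike four-plane. In both cases the action on the orthogonal complement is trivial.
\end{itemize}

Every algebra listed in (B), other than $\so(2)$ and $\so(3)$, contains such an $\su(2)$. This follows from $\su(2)\subset\su(3)\subset\mathfrak g_2\subset\mathfrak{spin}(7)$ and from the standard inclusions of $\su(2)=\mathfrak{sp}(1)$ in the classical algebras.

Assume (i). Then $\dim L\leq3$, and we count $L$ among the blocks $E_i$ if $\dim L\geq2$. Every block either has dimension two or three, or carries a one-dimensional space of curvature tensors with non-zero Ricci tensor. Two facts follow. First, $\mR(\fh)$ has no non-zero Ricci-flat element. Second, its $\fh$-invariant elements are spanned by tensors $X_i$, one for each block, normalized so that the Ricci endomorphism of $X_i$ is the orthogonal projector $\Pi_i$ onto $E_i$. Our second condition is

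\begin{itemize}
\item[(ii)] $a_i\equiv P(\phi_0)\cdot X_i/\dim E_i>0$ for every block.
\end{itemize}
For the Einstein--Hilbert coupling $a_i=1$, and for the coupling $F'R$ one has $a_i=F'$.

We first solve (\ref{crit}) at $\phi_0$. Put
\begin{equation}\label{h0}
h_0=1+\sum_i(a_i-1)\Pi_i .
\end{equation}
In our frame, $(h_0)^a{}_b$ is a symmetric positive definite matrix. It is $H$-invariant, since $H$ permutes the blocks and fixes $P(\phi_0)$. The functional $X\mapsto P(\phi_0)\cdot X-h_0^{ab}X_{ab}$ is invariant and vanishes on all $X_i$. By complete reducibility it vanishes on $\mR(\fh)$, so it factors through the map $X\mapsto\mathbf X_{cd}\phi_0$. We extend it by zero on an invariant complement of the image of this map. This gives an $H$-invariant $\theta_0$ such that $z_0=(h_0,\theta_0)$ solves (\ref{crit}) at $\phi_0$.

Next we write (\ref{crit}) as $\mathbb L_\phi(h,\theta)=P(\phi)$, where $\mathbb L_\phi$ is a linear map to $\mR^*$. The annihilator of the image of $\mathbb L_{\phi_0}$ consists of the Ricci-flat elements of $\mR(\fh)$. So $\mathbb L_{\phi_0}$ is onto, and it has an $H$-equivariant right inverse $\mathbb M_0$. We extend $z_0$ and $\mathbb M_0$ to covariant functions $z$ and $\mathbb M$. Then
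\begin{equation}\label{local}
(h,\theta)=z+\mathbb M\,(\mathbb L\mathbb M)^{-1}(P-\mathbb Lz)
\end{equation}
is a covariant solution on the invariant neighbourhood of $\phi_0$ where $\det(\mathbb L\mathbb M)\neq0$. It equals $z_0$ at $\phi_0$.

In the appendix we glue these solutions. If $U$ is saturated and (i), (ii) hold at all its minimal vectors, the outcome is a solution on the whole of $U$ with admissible $h$.

\subsection{Obstruction}

Conversely, let an Einstein frame exist, and suppose that $\phi_0\in U$ is annihilated by one of the algebras $\fs$ excluded in (i). The Ricci-flat tensors in $\mR(\fs)$ form a real irreducible representation $\mathcal W$. For $\su(2)$ it is the five-dimensional space of chiral Weyl tensors of the four-plane. For $\so(1,3)$ it is the ten-dimensional space of its Weyl tensors.

For $X\in\mathcal W$ we have $X_{ab}=0$ and $\mathbf X_{cd}\phi_0=0$. Equation (\ref{crit}) and its derivative at $\phi_0$ therefore give
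\begin{equation}\label{dcrit}
P(\phi_0)\cdot X=0 ,\qquad
v^\alpha\partial_\alpha P(\phi_0)\cdot X=\theta^{cd}_\alpha(\phi_0)(\mathbf X_{cd}v)^\alpha\quad(v\in V) .
\end{equation}
The left side of the second equation defines an $\fs$-equivariant map $V\to\mathcal W^*$. Suppose that it is not zero. Since $\fs$ is semisimple, some submodule $V'\subset V$ is then mapped isomorphically onto $\mathcal W^*$.

By the pair symmetry $X\in\fs\otimes\fs$, so for $v\in V'$ the tensor $\mathbf X_{cd}v$ lies in $\fs\otimes V'$. On this space $\theta(\phi_0)$ is an invariant pairing between irreducible representations of different dimensions, $3$ and $5$ or $6$ and $10$. It vanishes by Schur's lemma, which contradicts (\ref{dcrit}). Hence
\begin{equation}\label{obst}
P(\phi_0)\cdot X=0 ,\qquad\partial_\alpha P(\phi_0)\cdot X=0\qquad(X\in\mathcal W) .
\end{equation}
This is impossible for (\ref{Bform}) with invertible $F''$, so in that case (i) is necessary.

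Given (i), condition (ii) is necessary as well. The symmetric endomorphism $h(\phi_0)$ commutes with $\fh$, so it preserves each block and is a multiple of the identity there. Putting $X=X_i$ in (\ref{crit}) shows that this multiple is $a_i$, and admissibility gives $a_i>0$. We have thus proved:

\result{2}{Let $U$ be saturated. If (i) and (ii) hold at every minimal vector of $U$, then (\ref{LJ}) has an Einstein frame on the whole of $U$. For $F(\Rm)$ gravity with invertible Hessian, in the form (\ref{Bform}), these conditions are also necessary.}

The obstruction cannot be avoided by another choice of auxiliary fields. Consider any form (\ref{LJ}) in which $\phi_0$ is a non-degenerate critical point of $P(\phi)\cdot X_0-W(\phi)$. For $X$ near $X_0$, let $\phi(X)$ be the nearby critical point and $F(X)$ the critical value. If $\fs$ annihilates $X_0$, then by local uniqueness it annihilates $\phi_0$. If an Einstein frame exists near $\phi_0$, equation (\ref{obst}) gives $\phi(X_0+C)=\phi_0$ for small $C\in\mathcal W$. Since $F'(X)=P(\phi(X))$, we obtain
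\begin{equation}\label{flat}
F(X_0+C)=F(X_0) ,\qquad F'(X_0+C)=F'(X_0) .
\end{equation}
This condition refers to $F$ alone, and it fails whenever $F''(X_0)$ is invertible.

For a degenerate Hessian, as in $F(R)$ gravity, an Einstein frame may exist although (i) fails. At such points we have the exact criterion (\ref{crit}) and the necessary condition (\ref{flat}), but we do not classify the solutions.

As examples, the curvature of a Friedmann universe has isotropy $\so(n-1)$ unless it is constant curvature, so (i) holds for it exactly when $n\leq4$. The Schwarzschild--Tangherlini curvature has isotropy $\so(1,1)\oplus\so(n-2)$, so (i) holds for $n=4,5$ and fails for $n\geq6$.

\subsection{Four Dimensions}

For $n=4$, condition (i) fails only if $\fh=\so(1,3)$. For $\phi=B$ this excludes only those $B$ whose orbit closure contains a tensor of constant curvature. All polynomial invariants of such a $B$ take their constant curvature values. By (\ref{hsplit}), the remaining isotropy algebras of minimal vectors are $0$, $\so(2)$, $\so(1,1)$, $\so(1,1)\oplus\so(2)$, $\so(3)$ and $\so(1,2)$. Condition (ii) becomes
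\begin{equation}
\frac{P^{abcd}\epsilon_{ab}\epsilon_{cd}}{\epsilon^{ef}\epsilon_{ef}}>0
\end{equation}
for all generators $\epsilon\in\fh$ of rotations or boosts. Subject to this inequality, every $F(\Rm)$ theory has an Einstein frame wherever the curvature invariants differ from those of constant curvature.

The exception cannot be removed. The Lagrangian $R+\alpha\,C_{ab}{}^{cd}C_{cd}{}^{ef}C_{ef}{}^{ab}$ with $\alpha\neq0$ violates (\ref{flat}) at flat space. This remains true if Gauss--Bonnet or Pontryagin terms are added, since these are quadratic. By contrast, a term $C_{abcd}C^{abcd}$ can first be traded for Ricci terms by adding a Gauss--Bonnet term, which changes $F$.

For generic curvature we can solve (\ref{crit}) explicitly. Write
\begin{equation}
P\cdot X=N^{ab}X_{ab}+w\cdot X ,
\end{equation}
where $w$ is the Weyl part of $P$. Let $\Sigma_1,\Sigma_2,\Sigma_3$ be complex self-dual bivectors with $\frac12\Sigma_i^{ab}\Sigma_{j\,ab}=\delta_{ij}$. Put $\sX_{ij}=\frac14\Sigma_i^{ab}X_{abcd}\Sigma_j^{cd}$, define the traceless matrix $\sw$ in the same way, and set
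\begin{equation}
I=\tr\sw^2 ,\qquad J=\tr\sw^3 .
\end{equation}
Then $\tr\sX=\frac14X^a{}_a$ and $w\cdot X=8\re\tr(\sw\sX)$.

As a Lorentz generator, $\Sigma_j$ acts on self-dual bivectors by the matrix $(t_j)_{kl}=\pm\sqrt2\,\varepsilon_{jkl}$, whose overall sign will not matter. Anti-self-dual generators act trivially. Hence $\frac12\Sigma_i^{cd}\mathbf X_{cd}$ changes $\sw$ by $\sum_j\sX_{ij}[t_j,\sw]$.

Consider the matrix $\kappa_{jk}=\tr([t_j,\sw][t_k,\sw])$. For $\sw=\mathrm{diag}(w_1,w_2,w_3)$ it is diagonal, with $\kappa_{11}=4(w_2-w_3)^2=8I-12w_1^2$ and cyclically. By covariance and continuity, $\kappa=8I-12\sw^2$ for all $\sw$. The Cayley--Hamilton identity $\sw^3=\frac12I\sw+\frac13J$ then gives $\sw\kappa=2I\sw-4J$. For $I\neq0$ we define
\begin{equation}
\theta^{cd}_\alpha=\re\Big\{\frac2I\sum_{i,k}\sw_{ik}\,\Sigma_i^{cd}\,\tr\big([t_k,\sw]\,\partial_\alpha\sw\big)\Big\} ,
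\end{equation}
and we find
\begin{equation}
\theta^{cd}_\alpha(\mathbf X_{cd}\phi)^\alpha=\re\Big\{\frac4I\tr(\sw\kappa\sX)\Big\}
=w\cdot X-4\re\Big(\frac JI\Big)X^a{}_a .
\end{equation}
Therefore
\begin{equation}\label{h4}
\sqrt{-\tg}\,\tg^{ab}=\sqrt{-g}\,\Big[N^{ab}+4\re\Big(\frac JI\Big)g^{ab}\Big]
\end{equation}
is an Einstein frame metric wherever $I\neq0$ and the bracket is admissible. The condition $I\neq0$ covers all $w$ of Petrov types D and II, and generic $w$ of type I.

The Einstein frame need not be unique. Near a minimal vector with $\fh=0$, the term with $\theta$ alone can solve (\ref{crit}). The fields then single out a tetrad up to a finite ambiguity, and the construction is essentially M\o ller's covariant first-order form of the gravitational Lagrangian \cite{Moller}. On each block $E_i$, however, $h$ is fixed. For example, if $\fh=\so(1,1)\oplus\so(2)$, as for Schwarzschild or Kerr curvature, the blocks fill the tangent space. If $w\neq0$ there, every Einstein frame agrees with (\ref{h4}) at that point.

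\section{Relationship Between Covariant Hamiltonians}\label{third}

\subsection{Bulk Lagrangians and Hamiltonians}

As in \cite{Horava,KM2}, the Hamiltonian is constructed from the part of the Lagrangian that contains only first derivatives. For a covariant tensor $T_a{}^{bcd}$ antisymmetric in $c,d$, we define
\begin{align}
S^c[T]&=2\sqrt{-g}\,T_a{}^{bcd}\Gamma^a_{db} ,\nonumber\\
\mB[T]&=\sqrt{-g}\,T_a{}^{bcd}R^a{}_{bcd}-\partial_cS^c[T]\nonumber\\
&=-2\sqrt{-g}\,\big(\nabla_cT_a{}^{bcd}\,\Gamma^a_{db}+T_a{}^{bcd}\Gamma^a_{ce}\Gamma^e_{db}\big) .\label{BT}
\end{align}
Any $T$ with $T\cdot X=P\cdot X$ on $\mR$ splits $\mL^J$ into bulk and surface parts. The usual choice is $T=P$, but we allow all of them. The two bulk Lagrangians are
\begin{align}
\mL^J_{bulk}&=\mB[T]-\sqrt{-g}\,W ,\nonumber\\
\mL^E_{bulk}&=\tf^{ab}\big(\tG^c_{bd}\tG^d_{ac}-\tG^c_{cd}\tG^d_{ab}\big)+\mL_m ,\label{bulks}
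\end{align}
with $\mL_m$ given by (\ref{Lm}).

Let $q^A$ be independent coordinate components of $(g,\phi)$, and let $\tq^A(q)$ be those of $(\tg,\psi)$ given by (\ref{point}). Both Lagrangians in (\ref{bulks}) consist of a term quadratic in derivatives and the same potential $\mathcal V=\sqrt{-g}\,W$:
\begin{equation}
\mL^J_{bulk}=\tfrac12K^{cd}_{AB}\partial_cq^A\partial_dq^B-\mathcal V ,\qquad
\mL^E_{bulk}=\tfrac12\tilde K^{cd}_{AB}\partial_c\tq^A\partial_d\tq^B-\mathcal V .
\end{equation}
Here $K$ and $\tilde K$ are symmetric matrices in the pairs $(c,A)$ and $(d,B)$.

Besides the momenta $p^c_A$, the Lepage--Dedecker formalism \cite{Dedecker,HK} has momenta $r^{cd}_{AB}$, antisymmetric in $c,d$ and in $A,B$. Its higher momenta are not needed and we set them to zero. The Hamiltonian is the stationary value of $p^c_Av^A_c+\frac12r^{cd}_{AB}v^A_cv^B_d-\mL_{bulk}(q,v)$ with respect to the velocities $v$. In the Jordan frame the stationarity condition is $p=(K-r)v$, and similarly in the Einstein frame. Hence
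\begin{equation}\label{Hams}
\mH^J=\tfrac12\,p\cdot(K-r)^{-1}p+\mathcal V ,\qquad
\mH^E=\tfrac12\,\tp\cdot(\tilde K-\tilde r)^{-1}\tp+\mathcal V .
\end{equation}
We do not assume regularity. If $K-r$ is singular, $\mH^J$ is defined on the primary constraint set $p\in\operatorname{im}(K-r)$, where $p\cdot v$ does not depend on the solution $v$. The same applies to $\mH^E$. The De Donder--Weyl Hamiltonians are the restrictions to $r=0$ and to $\tilde r=0$.

\subsection{Canonical Transformation and Its Generating Function}

Put $(T_h)_a{}^{bcd}=\frac12(\delta^c_ah^{bd}-\delta^d_ah^{bc})$. Then $S^c[T_h]=\tf^{ab}\Gamma^c_{ab}-\tf^{ac}\Gamma^b_{ab}$, and (\ref{idRic}) becomes the exact identity
\begin{equation}\label{Bh}
\mB[T_h]=\tf^{ab}\big(\tG^c_{bd}\tG^d_{ac}-\tG^c_{cd}\tG^d_{ab}\big)
+\tf^{ab}\big(Q^c_{cd}Q^d_{ab}-Q^c_{bd}Q^d_{ac}\big) .
\end{equation}
Together with (\ref{idcom}), (\ref{crit}) and (\ref{Lm}) this gives
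\begin{equation}\label{Y}
\mL^J_{bulk}-\mL^E_{bulk}=\partial_cY^c ,\qquad
Y^c=2\sqrt{-g}\,\theta^{cd}_\alpha\nabla_d\phi^\alpha-S^c[T-T_h] .
\end{equation}
The function $Y^c$ is linear in first derivatives, so $Y^c=\vartheta^{cd}_A(q)\partial_dq^A$. Its divergence contains no second derivatives, because neither bulk Lagrangian does. Hence $\vartheta^{cd}_A=-\vartheta^{dc}_A$, and
\begin{equation}\label{Om}
\partial_cY^c=\tfrac12\Omega^{cd}_{AB}\partial_cq^A\partial_dq^B ,\qquad
\Omega^{cd}_{AB}=\partial_A\vartheta^{cd}_B-\partial_B\vartheta^{cd}_A .
\end{equation}
Let $D^B{}_A=\partial\tq^B/\partial q^A$ be the invertible Jacobian of (\ref{point}). Equation (\ref{Y}) then says that $K=D^T\tilde KD+\Omega$. We define the invertible transformation
\begin{equation}\label{CT}
\tq=\tq(q) ,\qquad p=D^T\tp ,\qquad r=D^T\tilde rD+\Omega .
\end{equation}
Its first two relations follow from the generating function
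\begin{equation}\label{G2}
G_2^c=\tp^c_A\,\tq^A(q) ,\qquad
p^c_A=\frac{\partial G_2^c}{\partial q^A} ,\qquad
\delta^c_d\,\tq^A=\frac{\partial G_2^c}{\partial\tp^d_A} ,
\end{equation}
while $Y^c$ generates the shift of $r$.

From (\ref{CT}) we have $K-r=D^T(\tilde K-\tilde r)D$. Thus $p=(K-r)v$ holds exactly when $\tp=(\tilde K-\tilde r)Dv$, and in that case $p\cdot v=\tp\cdot Dv$. So the constraint sets correspond and $\mH^J=\mH^E$. Using (\ref{Om}) we also obtain
\begin{multline}
p^c_A\partial_cq^A+\tfrac12r^{cd}_{AB}\partial_cq^A\partial_dq^B-\mH^J\\
=\tp^c_A\partial_c\tq^A+\tfrac12\tilde r^{cd}_{AB}\partial_c\tq^A\partial_d\tq^B-\mH^E+\partial_cY^c ,
\end{multline}
which is the defining property of a canonical transformation. In summary:

\result{3}{Whenever an Einstein frame exists, in particular under the conditions of Result 2, the covariant Hamiltonians (\ref{Hams}) and their primary constraints are related by the canonical transformation (\ref{CT}), generated by (\ref{G2}) and (\ref{Y}).}

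For four-dimensional $F(R)$ gravity we have $T=P=T_h$ and $\theta=0$, so $Y^c=0$. In the coordinates $\tf^{ab}=F'f^{ab}$ and $\tilde\phi=\sqrt{3/2}\ln F'$, with momenta $\tilde N^c_{ab}$ and $\tp^c$, formula (\ref{G2}) becomes $F'\tilde N^c_{ab}f^{ab}+\sqrt{3/2}\,\tp^c\ln F'$. This is the generating function of \cite{KM2}.

\subsection{Remark About De Donder--Weyl Transformations}

One may ask whether the momenta $r$ can be avoided. The transformations used in \cite{KM2,SR} have generating functions without derivatives of the fields. If such a transformation covers the change of variables (\ref{point}), it changes the bulk Lagrangian by a term $\partial_cG^c(x,q)$. When $P\cdot X=h^{ab}X_{ab}$ this is enough, since $T=T_h$ and $\theta=0$ give $Y^c=0$.

Conversely, suppose that $\mL^J_{bulk}=\mL^E_{bulk}+\partial_cG^c(x,q)$ for some $T$ and some Einstein frame, with an arbitrary matter Lagrangian in (\ref{LE}). The last term is at most linear in derivatives. Comparing the quadratic terms and using (\ref{Bh}), we see that $\mB[T-T_h]$ is a quadratic form in $\nabla\phi$. At a point we may take $\nabla\phi=0$ and choose $\Gamma^a_{bc}=\Gamma^a_{cb}$ freely. Then (\ref{BT}) gives
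\begin{equation}
(T-T_h)_a{}^{bcd}\big(\Gamma^a_{ce}\Gamma^e_{db}-\Gamma^a_{de}\Gamma^e_{cb}\big)=0 .
\end{equation}
Take any spacelike two-plane, with unit bivector $\epsilon$. Choose coordinates that are orthonormal at the point and whose directions $1,2$ span this plane. Let the only non-zero components of the connection be $\Gamma^1_{22}=\Gamma^2_{12}=\Gamma^2_{21}=1$. The last bracket then equals $-\epsilon^a{}_b\epsilon_{cd}$.

The tensors $\epsilon_{ab}\epsilon_{cd}$ obtained in this way span $\mR$, because a curvature tensor is determined by its sectional curvatures on an open set of planes. Hence $P\cdot X=h^{ab}X_{ab}$ for all $X$, and we conclude:

\result{4}{The surface term and the Einstein frame can be chosen so that the bulk Lagrangians differ by $\partial_cG^c(x,q)$ if and only if $P\cdot X=h^{ab}X_{ab}$ with admissible $h$. For (\ref{Bform}) this requires the derivative of $F$ with respect to the Weyl tensor to vanish.}

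\section{Surface Lagrangian and Horizon Entropy}\label{fourth}

We first express the Jordan frame surface term through momenta, for (\ref{Bform}) with $T=P$ and $r=0$. By (\ref{BT}), the momentum conjugate to a component $B^\alpha$ is $p^c_\alpha=-2\sqrt{-g}\,(\partial P_a{}^{bcd}/\partial B^\alpha)\Gamma^a_{db}$. Contracting it with $(F'')^{-1}F'$ gives $-S^c[P]$, so
\begin{equation}
\mL^J_{sur}=\partial_cS^c[P]=-\partial_c\Big(\big[(F'')^{-1}F'\big]^\alpha p^c_\alpha\Big) .
\end{equation}
This extends the $F(R)$ expression $-\partial_c(F'p^c/F'')$ of \cite{KM2}.

We now turn to the entropy. Let a vector field $\xi$ preserve $g$ and $\phi$ and vanish on a bifurcation surface $\mathcal S$. There $\nabla_a\xi_b$ is a non-zero multiple of the binormal $\epsilon_{ab}$, with $\epsilon_{ab}\epsilon^{ab}=-2$. Suppose that the values of $\phi$ on $\mathcal S$ lie in the domain of an Einstein frame. By covariance $\xi$ also preserves $\tg$.

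On $\mathcal S$ the invariance of $\phi$ says that the boost $\epsilon$ annihilates $\phi$. Hence $h$ commutes with $\epsilon$. It is therefore a number $a>0$ on the normal plane and a positive matrix $h_\parallel$ on the tangent space. By (\ref{defh}), the two area elements are related by
\begin{equation}
d\tilde{\mathcal A}=(\det h)^{1/2}(\det h_\parallel)^{-1/2}\,d\mathcal A=a\,d\mathcal A .
\end{equation}
Now put $X_{abcd}=\epsilon_{ab}\epsilon_{cd}$ in (\ref{crit}). The term with $\theta$ vanishes, and $X_{ab}$ is minus the metric of the normal plane. So $P^{abcd}\epsilon_{ab}\epsilon_{cd}=-2a$, and the Wald entropy \cite{Wald,IW} is
\begin{equation}
S_{\rm Wald}=-2\pi\oint_{\mathcal S}P^{abcd}\epsilon_{ab}\epsilon_{cd}\,d\mathcal A
=4\pi\tilde{\mathcal A}=\frac{\tilde{\mathcal A}}{4G_N} .
\end{equation}
This equality was known for Lagrangians built from the scalar curvature or the Ricci tensor \cite{JKM,KoMa}. We see that it holds for an arbitrary dependence on the Riemann tensor, and that all Einstein frames assign the same area to the horizon.

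\appendix
\section{Gluing of Local Solutions}

Let $V_{\min}$ be the set of minimal vectors and $G_c=G\cap O(n)$. We use the following results of Richardson and Slodowy \cite{RS}; for the first see also \cite[Section 3]{HSS}.
\begin{itemize}
\item The closure of each $G$-orbit meets $V_{\min}$ in exactly one $G_c$-orbit. The resulting map $\rho:V\to V_{\min}/G_c$ is continuous.
\item A finite set of generators $\sigma:V\to\mathbb R^m$ of the invariant polynomials induces a proper map $\bar\sigma:V_{\min}/G_c\to\mathbb R^m$ with finite fibres.
\end{itemize}
An invariant open set contains every orbit whose closure meets it. Hence a saturated $U$ equals $\rho^{-1}(\mO)$, where $\mO=(U\cap V_{\min})/G_c$.

Assume (i) and (ii) on $U\cap V_{\min}$. For each $x\in\mO$, section \ref{exist} gives a solution $(h_x,\theta_x)$ on an invariant open set $U_x$. By (\ref{h0}), at the minimal vectors in the class $x$ it has the property
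\begin{equation}\label{pos}
\text{the matrix }h^a{}_b\text{ has a positive definite symmetric part.}
\end{equation}
This property is open, convex and $G_c$-invariant. We choose an open neighbourhood $\mO_x\subset\mO$ of $x$ such that all minimal vectors over it lie in $U_x$ and $h_x$ satisfies (\ref{pos}) at them. Then $\rho^{-1}(\mO_x)\subset U_x$.

Next we construct invariant cut-off functions. Let $x=x_1,\dots,x_k$ be the fibre of $\bar\sigma$ through $x$. Choose disjoint open neighbourhoods $\mO_1,\dots,\mO_k$ of these points, with $\mO_1\subset\mO_x$ as small as we like. By properness, some ball around $\bar\sigma(x)$ has its preimage in their union. Let $\beta\geq0$ be a smooth function with compact support in this ball and $\beta(\bar\sigma(x))>0$.

Define $\chi=\beta\circ\sigma$ on $\rho^{-1}(\mO_1)$ and $\chi=0$ elsewhere. This function is invariant. It is smooth, because the disjoint open sets $\rho^{-1}(\mO_j)$ cover the support of $\beta\circ\sigma$. It descends to a continuous function that is positive at $x$ and has compact support in $\mO_1$.

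The space $\mO$ is locally compact, Hausdorff and second countable. We can therefore select a locally finite family of such functions with positive sum, and normalize it to a smooth invariant partition of unity $\{\chi_\nu\}$ on $U$. Let $(h_\nu,\theta_\nu)$ be the local solution belonging to $\chi_\nu$. Since (\ref{crit}) is linear and contains no derivatives,
\begin{equation}
(h,\theta)=\sum_\nu\chi_\nu\,(h_\nu,\theta_\nu)
\end{equation}
is a covariant solution on the whole of $U$.

By convexity, $h$ satisfies (\ref{pos}) at every minimal vector of $U$, so its eigenvalues there have positive real parts. The characteristic polynomial of $h^a{}_b$ is a continuous invariant, and hence constant on orbit closures. Each orbit closure in $U$ contains a minimal vector. Therefore $h$ is admissible everywhere on $U$, which completes the proof of Result 2.

\end{document}
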